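# Sharp Asymptotic Geometry of Cantor Sets at the Boundary of Hyperbolicity

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider interval mappings with a critical point of power law $|x|^\gamma$ whose critical value leaves the interval by an amount $\varepsilon$. We give an asymptotic formula for the scaling function and for every gap of the invariant Cantor set. The formula is uniform on the dual Cantor set, and its error term is optimal for smooth families. It shows how the jumps of the limiting scaling function form. We then expand the Hausdorff dimension. For smooth families the second term is universal and the third always oscillates periodically in $\log\varepsilon$. In the quadratic case the oscillation is given by values of the Riemann zeta function. For analytic families the expansion continues to a convergent series.

## Contents

§1 Introduction

§2 The Return Branches

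§3 Asymptotic Scaling Function and Gap Geometry

§4 The Hausdorff Dimension

§5 Analytic Families

## §1 Introduction

For $\varepsilon>0$ the mapping $q_\varepsilon(x)=1+\varepsilon-(2+\varepsilon)x^2$ throws a small interval around $0$ out of $[-1,1]$, and the points which never leave form a Cantor set. At $\varepsilon=0$ all the gaps close and we reach the Ulam–von Neumann mapping. Jiang [J] studied this degeneration for general families with a power law critical point. Our aim is to find its exact asymptotics.

Let $f_\varepsilon:[-1,1]\to\mathbb R$, $0\le\varepsilon\le\varepsilon_0$, be $C^1$ mappings, increasing on $[-1,0]$ and decreasing on $[0,1]$, with $f_\varepsilon(\pm1)=-1$ and $f_\varepsilon(0)=1+\varepsilon$. Let $g_0^\varepsilon$ and $g_1^\varepsilon$ be the left and right inverse branches. For a word $w=i_m\cdots i_1$ of zeroes and ones put
$$g_w^\varepsilon=g^\varepsilon_{i_m}\circ\cdots\circ g^\varepsilon_{i_1},\qquad I_w^\varepsilon=g_w^\varepsilon([-1,1]),\qquad s_\varepsilon(wi)=|I^\varepsilon_{wi}|/|I^\varepsilon_w|.$$
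We omit the superscript when $\varepsilon=0$.

The words infinite to the left form the *dual Cantor set*. On it $s_\varepsilon$ is defined by passing to the limit, and is Sullivan's *scaling function* [S]. The *leading gap* is $G_\varepsilon=(g_0^\varepsilon(1),g_1^\varepsilon(1))$, and the *gap ratio* of a finite or infinite word is
$$\operatorname{gap}_\varepsilon(w)=1-s_\varepsilon(w0)-s_\varepsilon(w1).$$

Fix $\gamma>1$ and $0<\alpha\le1$. We call the family *$\alpha$-regular* if the following hold.

1. $|f_\varepsilon'(x)|=|x|^{\gamma-1}r_\varepsilon(x)$, where $\log r_\varepsilon$ is bounded and $\alpha$-Hölder on each side of $0$, uniformly in $\varepsilon$.
2. $|f_\varepsilon-f_0|\le C\varepsilon$ and $|r_\varepsilon-r_0|\le C\varepsilon^\alpha$.
3. For the limiting mapping $f_0$, the number $\max_{|w|=n}|I_w|$ decreases exponentially in $n$.

Every *good family* of [J] is $\alpha$-regular for some $\alpha$ (§2.1). The families in [J, Proposition 1], among them $q_\varepsilon$, are $1$-regular. Unlike [J], we assume no hyperbolicity for $\varepsilon>0$. Throughout the paper the family is $\alpha$-regular, $\varepsilon$ is small, and
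$$\eta=\varepsilon^{1/\gamma},\qquad \sigma=1-1/\gamma,\qquad \lambda=f_0'(-1).$$

Theorems A and B of [J] say that $s_\varepsilon\to s_0$ pointwise, that $s_0$ jumps at every word which is eventually zero, and that all gap ratios are comparable to $\eta$. They give neither a rate nor the asymptotic value of a gap, and the jumps rule out uniform convergence. Our first theorem is a uniform formula built from $f_0$ and the number $\varepsilon$ alone.

For $-1<x<1$ let $\kappa_w^\varepsilon(x)=(g_w^\varepsilon)'(x)/(g_w^\varepsilon)'(0)$, taken as a limit if $w$ is infinite. Put $x_k=g_{i_k\cdots i_1}(x)$, $z_k=g_{i_k\cdots i_1}(0)$ and
$$\hat\kappa_w^\varepsilon(x)=\kappa^0_w(x)\prod_{0\le k<|w|}\left(\frac{1+\varepsilon/(1-z_k)}{1+\varepsilon/(1-x_k)}\right)^{\sigma}.$$

**Theorem A.** *Uniformly in all finite and infinite words $w$ and all $x\in(-1,1)$,*
$$\kappa_w^\varepsilon(x)=\hat\kappa^\varepsilon_w(x)\,\bigl(1+O(\varepsilon^{\alpha/\gamma})\bigr).$$
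*Consequently, uniformly in $w$,*
$$s_\varepsilon(w0)=\frac{\int_{-1}^0\hat\kappa^\varepsilon_w}{\int_{-1}^1\hat\kappa^\varepsilon_w}+O(\varepsilon^{\alpha/\gamma}),\qquad \operatorname{gap}_\varepsilon(w)=\frac{|G_\varepsilon|}{\int_{-1}^1\hat\kappa^\varepsilon_w}\bigl(1+O(\varepsilon^{\alpha/\gamma})\bigr),$$
*and likewise for $s_\varepsilon(w1)$ with $\int_0^1$ in the numerator. The denominators are bounded away from $0$ and $\infty$.*

For $\alpha=1$ the error in the scaling function is optimal. Indeed, the two main terms add up to $1$, while the gap ratio is comparable to $\varepsilon^{1/\gamma}$.

Let $L=\lim\lambda^n(1-g_1\circ g_0^n)$, a linearizing coordinate for $g_0$. For a finite word $v$ and $0\le\tau<\infty$, let $K_{\tau,v}$ be $(\tau+L\circ g_v)^{1/\gamma}$, normalized affinely to take the values $0$ and $1$ at $-1$ and $1$. Define $K_{\infty,v}$ in the same way from $L\circ g_v$.

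**Corollary 1.** *Fix $v$ and let $w=u10^nv$, where $u$ is any nonempty word. If $n\to\infty$, $\varepsilon\to0$ and $\varepsilon\lambda^n\to\tau\in[0,\infty]$, then, uniformly in $u$,*
$$s_\varepsilon(w0)\to K_{\tau,v}(0),\qquad \operatorname{gap}_\varepsilon(w)/|G_\varepsilon|\to K_{\tau,v}'(0).$$
*As $\tau$ goes from $0$ to $\infty$, the number $K_{\tau,v}(0)$ crosses the jump of $s_0$ at $\cdots000v0$ strictly monotonically.*

**Corollary 2.** *(a) Suppose $w$ has infinitely many ones, at positions $k_1<k_2<\cdots$ with $k_{j+1}/k_j\to1$. Then $s_\varepsilon(wi)-s_0(wi)=O_w(\varepsilon^{\alpha/\gamma})$.*

*(b) For any positive function $\phi(\varepsilon)\to0$, a residual set of words satisfies*
$$\limsup_{\varepsilon\to0}|s_\varepsilon(w0)-s_0(w0)|/\phi(\varepsilon)=\infty .$$

We turn to the Hausdorff dimension $HD(\varepsilon)$ of the Cantor set. Jiang proved $1-HD(\varepsilon)\ge c\eta$, and Fan, Jiang and Wu [FJW] obtained two-sided bounds of this order. For quadratic polynomials, Jaksztas [Ja] found the first term in every direction outside the Mandelbrot set. In our parameter his result is $1-HD(\varepsilon)\sim\sqrt{2\varepsilon}/(\pi\log2)$. Dobbs, Graczyk and Mihalache [DGM] showed that the same constant governs the lower envelope of the dimension inside the Mandelbrot set. These results stop at first order.

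Let $\mu=\rho\,dx$ be the absolutely continuous invariant probability of $f_0$, let $\chi=\int\log|f_0'|\,d\mu$, and put
$$\delta=\mu(G_\varepsilon)/\chi .$$
Then $\delta=a\eta(1+O(\eta^\alpha))$, with the constant $a>0$ given in (4.5).

**Theorem B.** *There is a nonconstant real-analytic function $Q$ of period $\log\lambda$, depending only on $f_0$, such that for every $\theta<\min\{\alpha,(1+\alpha)/\gamma\}$,*
$$1-HD(\varepsilon)=\delta+\delta^2\log\frac1\delta+\delta^2Q(\log\varepsilon)+O(\delta\varepsilon^\theta).$$

Thus $1-HD(\varepsilon)\sim a\varepsilon^{1/\gamma}$ for every good family. If $\alpha\le1/\gamma$, the error absorbs the second and third terms. If $\alpha>1/\gamma$, the error is $o(\delta^2)$, so the term of order $\delta^2$ oscillates.

**Proposition 1.** *For $q_\varepsilon$ we have $\delta=\sqrt{2\varepsilon}/(\pi\log 2)+O(\varepsilon^{3/2})$ and*
$$Q(t)=1-\gamma_E-\log(8\log2)+\frac1{2\sqrt\pi}\sum_{k\ne0}\Gamma(1-i\omega_k)\,\Gamma(i\omega_k-\tfrac12)\,\zeta(1-2i\omega_k)\Bigl(\frac{\pi^2}{8}\Bigr)^{i\omega_k}e^{-i\omega_kt},$$
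*where $\omega_k=\pi k/\log2$ and $\gamma_E$ is Euler's constant.*

Since $\zeta$ has no zeros on $\operatorname{Re}s=1$, every harmonic is present. For analytic families we obtain all the remaining terms.

**Theorem C.** *Suppose both branches of $f_\varepsilon(x)$ are real-analytic in $(\varepsilon,x)$ up to the boundary, so that $\gamma$ is an integer. There is a function $\mathcal D(t,\eta,\varpi)$, holomorphic for small $|\operatorname{Im}t|,|\eta|,|\varpi|$ and of period $\log\lambda$ in $t$, such that*
$$1-HD(\varepsilon)=\eta\,\mathcal D(\log\varepsilon,\eta,\eta\log\eta).$$
*In particular $1-HD(\varepsilon)$ is an absolutely convergent series $\sum_{k,l\ge0}Q_{k,l}(\log\varepsilon)\,\eta^{1+k+l}(\log\eta)^l$ with analytic periodic coefficients.*

Several of our tools come from earlier work. The singular metric is that of [J]. Inducing on a central domain is classical and is used in [DGM], where the quadratic constant is interpreted as $\mu(G_\varepsilon)/\chi$. First-order laws for a fixed expanding mapping with a shrinking hole are in [KL] and [FP]. Expansions of a dimension with logarithmic terms, obtained by perturbing a transfer operator, appear in [H] and [DFSU]. We treat periodic sums by the Mellin transform, as in [FGD].

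## §2 The Return Branches

The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ do not depend on $\varepsilon$, on words or on points.

### §2.1 The inverse branches

A good family of [J] satisfies, for small $\varepsilon$, condition 1 with some exponent $\alpha''$, the first half of condition 2, and condition 3. To get the second half, take an interval of length $\xi$ on one side of $0$. The integral of $(r_\varepsilon-r_0)|x|^{\gamma-1}$ over it is $O(\varepsilon)$, and that of $|x|^{\gamma-1}$ is at least $\xi^\gamma/\gamma$. Hence $|r_\varepsilon-r_0|\lesssim\varepsilon\xi^{-\gamma}+\xi^{\alpha''}$. So the family is $\alpha$-regular with $\alpha=\alpha''/(\gamma+\alpha'')$.

Write $1+\varepsilon-f_\varepsilon(x)=|x|^\gamma\bar r_\varepsilon(x)$, where $\bar r_\varepsilon(x)=\int_0^1r_\varepsilon(tx)t^{\gamma-1}dt$. Put $B_\varepsilon=\bar r_\varepsilon^{\,\sigma}/r_\varepsilon$. This function satisfies the same estimates as $r_\varepsilon$, and
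$$|(g_j^\varepsilon)'(y)|=B_\varepsilon(g_j^\varepsilon y)\,(1+\varepsilon-y)^{-\sigma}.\tag{2.1}$$
In particular $g_j^\varepsilon(y)$ is a bi-Lipschitz function of $(1+\varepsilon-y)^{1/\gamma}$. Since $f_0(g_j^\varepsilon y)=y+O(\varepsilon)$, it follows that
$$|g_j^\varepsilon(y)-g_j(y')|\lesssim\min\{\eta,\ \varepsilon(1-y')^{-\sigma}\}\quad\text{if }|y-y'|\lesssim\varepsilon.\tag{2.2}$$
Put $c_s=B_0(0-)^s+B_0(0+)^s$. As $\bar r_0(0\pm)^{-1/\gamma}=\gamma B_0(0\pm)$, we have
$$|G_\varepsilon|=\gamma c_1\eta\,(1+O(\eta^\alpha)).\tag{2.3}$$

### §2.2 The limiting mapping in the singular metric

Let $h'(x)=(1-x^2)^{-\sigma}$ and $\tilde f=h\circ f_0\circ h^{-1}$. Then
$$|\tilde f'(h(x))|=B_0(x)^{-1}\bigl((1-x^2)/(1+f_0(x))\bigr)^\sigma,$$
which is positive and $\alpha$-Hölder on each closed half of the interval. The mapping $h$ is Hölder and $h^{-1}$ is Lipschitz. So $\tilde f$ has two full $C^{1+\alpha}$ diffeomorphic branches, and its partitions decrease exponentially. Bounded distortion now gives $\nu<1$ with
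$$|h(g_wx)-h(g_wx')|\lesssim\nu^{|w|}\,|h(x)-h(x')|.\tag{2.4}$$
Hence $\lambda=\tilde f'(h(-1))^\gamma>1$. Also, an iterate of $\tilde f$ is expanding. Therefore $\mu$ exists and is ergodic, and $\rho/h'$ is a positive $\alpha$-Hölder function of $h(x)$.

### §2.3 Uniform estimates

Fix $b<1$ such that $J=[-b,b]$ contains $g_0(0)$ and $g_1(0)$ in its interior. Put $\lambda_\varepsilon=f_\varepsilon'(-1)$ and
$$y_n^\varepsilon=1-g_1^\varepsilon\circ(g_0^\varepsilon)^n,\qquad \psi^\varepsilon_{j,n}=g^\varepsilon_{j10^n}=g_j^\varepsilon(1-y_n^\varepsilon)\qquad(j=0,1;\ n\ge0).$$
We call the $\psi^\varepsilon_{j,n}$ the *return branches*. They map $[-1,1]$ into $g_j^\varepsilon([0,1])\subset\operatorname{int}J$.

**Lemma 1.** *The following hold on $[-1,b]$, uniformly in $n$.*

*(a) $(y_n^\varepsilon)'\asymp\lambda_\varepsilon^{-n}$, $y_n^\varepsilon\asymp\lambda_\varepsilon^{-n}(1+x)$, and $\log(y_n^\varepsilon)'$ has bounded $\alpha$-Hölder constant.*

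*(b) $|y_n^\varepsilon-y_n|\lesssim\varepsilon$. Both $\log(y_n^\varepsilon/y_n)$ and $\log((y_n^\varepsilon)'/y_n')$ are $O((n+1)\varepsilon^\alpha)$.*

*(c) $L$ is $C^{1+\alpha}$, $L'>0$ and $L\circ g_0=L/\lambda$. Both $\lambda^ny_n/L$ and $\lambda^ny_n'/L'$ are $1+O(\lambda^{-n\alpha})$.*

*Proof.* By (2.1) and (2.2), the $g_j^\varepsilon$ are uniformly $C^{1+\alpha}$ diffeomorphisms on $[-1,b]$. They are within $O(\varepsilon)$ of $g_j$, and their derivatives are within $O(\varepsilon^\alpha)$ of $g_j'$. A fixed iterate of $g_0^\varepsilon$ maps $[-1,1]$ into a neighborhood of $-1$ where $g_0^\varepsilon$ contracts uniformly. The chain rule gives (a).

Telescoping gives $(g_0^\varepsilon)^n-g_0^n=O(\varepsilon)$. So each of the $n+1$ factors of $(y_n^\varepsilon)'$ is $1+O(\varepsilon^\alpha)$ times the corresponding factor of $y_n'$. Finally,
$$\lambda^ny_n'=|g_1'\circ g_0^n|\prod_{k<n}\lambda\, g_0'\circ g_0^k,$$
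and the $k$-th factor of the product is $1+O(\lambda^{-k\alpha})$. Integrating from $-1$ completes (b) and (c). *QED.*

The relation $L=\lambda L\circ g_0$ extends $L$ to $[-1,1]$.

**Lemma 2.** *(a) On $J$ we have $|(\psi_{j,n}^\varepsilon)'|\lesssim\lambda_\varepsilon^{-n/\gamma}$, and $\log|(\psi^\varepsilon_{j,n})'|$ has bounded $\alpha$-Hölder constant.*

*(b) After increasing $\nu<1$, every composition $g_w^\varepsilon$ of return branches satisfies $|(g^\varepsilon_w)'|\lesssim\nu^{|w|}$ on $J$. Moreover $|I_w^\varepsilon|\lesssim\nu^{|w|}$ for all words $w$.*

*Proof.* Part (a) follows from Lemma 1 and the formula
$$|(\psi_{j,n}^\varepsilon)'|=B_\varepsilon(\psi^\varepsilon_{j,n})\,(y_n^\varepsilon)'\,(\varepsilon+y_n^\varepsilon)^{-\sigma}.\tag{2.5}$$

By (2.4), there is $m$ such that all compositions of $m$ return branches have derivative at most $1/4$ on $J$ when $\varepsilon=0$. They have derivative at most $1/2$ for small $\varepsilon$. This follows from (a) if some index $n$ is large, and from continuity in the finitely many other cases. By (a), such a composition $g^\varepsilon_w$ also has derivative $O(\lambda_\varepsilon^{-|w|/\gamma})$. Hence its derivative is at most $\nu^{|w|}$ for a fixed $\nu<1$. Multiplying these bounds gives the first claim of (b).

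An arbitrary word, read from the right, splits into blocks $j10^n$ and a remainder $0^n$ or $10^n$. The first piece maps $[-1,1]$ to an interval of length $O(\lambda_\varepsilon^{-n/\gamma})$, which lies in $J$ if the piece is a block. The remainder contracts $J$ by $O(\lambda_\varepsilon^{-n})$. The second claim follows. *QED.*

## §3 Asymptotic Scaling Function and Gap Geometry

### §3.1 The proof of Theorem A

Let $x_k^\varepsilon$ and $z_k^\varepsilon$ be the images of $x$ and $0$ under $g^\varepsilon_{i_k\cdots i_1}$. By (2.1),
$$\log\kappa_w^\varepsilon(x)=\sum_{1\le k\le|w|}\log\frac{B_\varepsilon(x_k^\varepsilon)}{B_\varepsilon(z_k^\varepsilon)}-\sigma\sum_{0\le k<|w|}\log\frac{1+\varepsilon-x_k^\varepsilon}{1+\varepsilon-z_k^\varepsilon}.\tag{3.1}$$
The same formula gives $\log\hat\kappa_w^\varepsilon$ if we replace $B_\varepsilon,x_k^\varepsilon,z_k^\varepsilon$ by $B_0,x_k,z_k$ and keep $1+\varepsilon$.

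When $i_k=1$, let $k'$ be the position of the preceding one, with $k'=0$ if there is none. Put $y^\varepsilon_{-1}(x)=1-x$. If $x_{k'}^\varepsilon\ge0$, which is automatic for $k'\ge1$, then
$$1-x_k^\varepsilon=y^\varepsilon_{k-k'-2}(x^\varepsilon_{k'+1}),\qquad x^\varepsilon_{k'+1}\in J.\tag{3.2}$$
By Lemma 1(a), the functions $\log(\varepsilon+y_n^\varepsilon)$ and $\log(\varepsilon+y_n)$ are uniformly Lipschitz on $J$.

**Lemma A1.** *In both versions of (3.1), the $k$-th term of the first sum is $O(\nu^{\alpha k})$. The $k$-th term of the second sum is $O(\nu^k)$ if $i_k=0$, and $O(\nu^{k'})$ if $i_k=1$ and $k'\ge1$. Moreover,*
$$\kappa_w^\varepsilon,\ \hat\kappa_w^\varepsilon\lesssim(1-x^2)^{-\sigma},\qquad\text{and}\qquad \log\hat\kappa^\varepsilon_w(x)=O(|x|^\alpha)\ \text{ on }J.$$

*Proof.* The bounds on the terms follow from Lemma 2(b) and (3.2). In particular the sums converge for infinite words. At most two terms of the second sum remain: $k=0$, and the position of the first one. They contribute factors $O((1-x)^{-\sigma})$ and, by Lemma 1(a), $O((1+x)^{-\sigma})$.

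On $J$ these two terms are Lipschitz in $x$, and $|x_k-z_k|\lesssim\nu^k|x|$ by (2.4). This gives the last claim. *QED.*

**Lemma A2.** *Let $\Delta_k=|x_k^\varepsilon-x_k|$ and $N_1=\lceil C_1\log(1/\varepsilon)\rceil$, with $C_1$ fixed. Then $\sum_{k\le N_1}\Delta_k^\alpha\lesssim\eta^\alpha$.*

*Proof.* Put $y=x^\varepsilon_{l-1}$ and $e_l=|h(g^\varepsilon_{i_l}y)-h(g_{i_l}y)|$. Telescoping with (2.4) gives $\Delta_k\lesssim\sum_{l\le k}\nu^{k-l}e_l$. So it suffices to bound $\sum_{l\le N_1}e_l^\alpha$.

If $y\ge0$, both images lie in $J$, and (2.2) gives $e_l\lesssim\min\{\eta,\varepsilon(1-y)^{-\sigma}\}$.

If $y\le0$, the images differ by $O(\min\{\varepsilon,(1+y)\varepsilon^\alpha\})$, since the two branches agree at $-1$. Their distance from $\{\pm1\}$ is comparable to $1+y$. Hence
$$e_l\lesssim(1+y)^{-\sigma}\,\varepsilon^{1/\gamma}\bigl((1+y)\varepsilon^\alpha\bigr)^\sigma=\eta\,\varepsilon^{\alpha\sigma}.$$

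Thus $e_l\lesssim\eta$ always, and $e_l\lesssim\eta\varepsilon^{\alpha\sigma/2}$ unless $1-x^\varepsilon_{l-1}<\sqrt\varepsilon$. By (3.2), the inequality $1-x_k^\varepsilon<\sqrt\varepsilon$ forces either $k=0$, or $i_k=1$ with $k'=0$, or $i_k=1$ with $k-k'\gtrsim\log(1/\varepsilon)$. Only boundedly many $k\le N_1$ are of these kinds. *QED.*

*Proof of Theorem A.* On $[-1,b]$ we have, for all $n$,
$$|\log(\varepsilon+y_n^\varepsilon)-\log(\varepsilon+y_n)|\lesssim\varepsilon^\alpha\log(1/\varepsilon).\tag{3.3}$$
This is Lemma 1(b) when $n\le C\log(1/\varepsilon)$. For larger $n$, both $y_n^\varepsilon$ and $y_n$ are below $\varepsilon^2$.

Compare the two versions of (3.1) term by term, first in the numerators. In the first sum the difference is $O(\Delta_k^\alpha+\varepsilon^\alpha)$. In the second sum it is zero for $k=0$ and $O(\Delta_k)$ for $i_k=0$. For $i_k=1$ it is $O(\Delta_{k'+1}+\varepsilon^\alpha\log(1/\varepsilon))$ by (3.2) and (3.3); if $k'=0$ and $x<0$, we use (3.3) directly. The denominators are the case $x=0$.

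Apply these bounds to the terms with $k\le N_1$, and to the terms of the second sum with $i_k=1$ and $k'<N_1$. By Lemma A2 their total is $O(\eta^\alpha)$. By Lemma A1 all other terms add up to $O(\varepsilon)$ if $C_1$ is large. This proves the first formula.

The numbers $s_\varepsilon(w0)$, $\operatorname{gap}_\varepsilon(w)$ and $s_\varepsilon(w1)$ are the integrals of $\kappa_w^\varepsilon$ over $I_0^\varepsilon$, $G_\varepsilon$ and $I_1^\varepsilon$, divided by $\int_{-1}^1\kappa_w^\varepsilon$. For infinite words this holds by dominated convergence. The remaining claims follow from Lemma A1 and (2.3). *QED.*

### §3.2 The jumps and the rate of convergence

*Proof of Corollary 1.* By Lemma A1, the terms of $\log\hat\kappa_w^\varepsilon$ with $k>|v|+n+1$ add up to $O(\nu^{\alpha n})$. In the product defining $\hat\kappa_w^\varepsilon$, the factors with $k\le|v|$ tend to $1$, and those with $|v|<k\le|v|+n$ are $1+O(\varepsilon\nu^k)$. So, up to a factor tending to $1$, the value $\hat\kappa_w^\varepsilon(x)$ is
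$$(y_n\circ g_v)'(x)\,\bigl(\varepsilon+y_n(g_vx)\bigr)^{-\sigma}$$
divided by the same expression at $0$. By Lemma 1(c) this quotient tends to $K_{\tau,v}'(x)/K'_{\tau,v}(0)$. Theorem A and dominated convergence give both limits.

The first limit also holds with $\varepsilon=0$. So $K_{0,v}(0)$ is the limit of $s_0$ at $\cdots000v0$, while $K_{\infty,v}(0)$ is its value there by Lemma 1(c). For $\tau<\tau'<\infty$, both $(\tau'+y)^{1/\gamma}$ and $y$ are strictly convex functions of $(\tau+y)^{1/\gamma}$. This gives strict monotonicity. *QED.*

*Proof of Corollary 2.* (a) Consider the product defining $\hat\kappa_w^\varepsilon/\kappa_w^0$. The logarithm of the $k$-th factor is $O(\varepsilon\nu^k)$ if $i_k=0$. By (3.2) it is $O(\varepsilon\lambda^{k-k'}\nu^{k'})$ if $i_k=1$ and $k'\ge1$. These bounds sum to $O_w(\varepsilon)$. The other two factors are $1+O_w(\min\{1,\varepsilon/(1-x^2)\})$. Hence $\int|\hat\kappa_w^\varepsilon-\kappa_w^0|=O_w(\eta)$, and Theorem A applies.

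(b) Fix $v$ and an integer $N$. By Corollary 1, we can choose $\varepsilon<1/N$ small and $n\ge1/\varepsilon$ so that every infinite word $w$ ending in $10^nv$ satisfies
$$|s_\varepsilon(w0)-s_0(w0)|>\tfrac12|K_{\infty,v}(0)-K_{0,v}(0)|>N\phi(\varepsilon).$$
As $v$ varies these words form an open dense set. Intersect over $N$. *QED.*

## §4 The Hausdorff Dimension

### §4.1 The transfer operator

Let $p_\varepsilon$ be the fixed point of $f_\varepsilon$ in $(0,1)$, and put $M_\varepsilon=[g_0^\varepsilon(p_\varepsilon),p_\varepsilon]\subset J$. Its endpoints are within $O(\varepsilon)$ of those of $M=M_0$. The intervals $(g_0^\varepsilon)^n(M_\varepsilon)$ tile $(-1,p_\varepsilon]$. So the intervals $\psi^\varepsilon_{j,n}(M_\varepsilon)$ tile $M_\varepsilon\setminus G_\varepsilon$, up to two points, and the return branches invert the first return mapping to $M_\varepsilon$.

For $\operatorname{Re}s>0$ and $0<\beta\le\alpha$, define on $C^\beta(J)$
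$$\mathcal L_{s,\varepsilon}u=\sum_{j,n}|(\psi^\varepsilon_{j,n})'|^s\,u\circ\psi^\varepsilon_{j,n},\qquad\mathcal L_s=\mathcal L_{s,0}.$$
This operator is holomorphic in $s$. A change of variables gives
$$\int_{M_\varepsilon}\mathcal L_{1,\varepsilon}u=\int_{M_\varepsilon}u-\int_{G_\varepsilon}u.\tag{4.1}$$

For real $s>0$ let $P(s,\varepsilon)=\lim\frac1m\log\sum\sup_J|\psi'|^s$, where $\psi$ runs over all compositions of $m$ return branches. This function is finite, convex and strictly decreasing in $s$. Lemma 2 allows us to use two standard theorems.

*The Ruelle–Perron–Frobenius theorem.* The number $e^{P(s,\varepsilon)}$ is a simple eigenvalue of $\mathcal L_{s,\varepsilon}$, and the rest of the spectrum lies in a smaller disc. The eigenfunction is positive, and its logarithm has $\alpha$-Hölder constant bounded uniformly in $\varepsilon$ and $s\le1$. The proof by cone contraction [B] applies on $J$: for large $K$, an iterate of the operator halves the bound $K$ on the Hölder constant of $\log u$.

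*Bowen's formula* [MU]. The limit set of the return branches on $M_\varepsilon$ has Hausdorff dimension equal to the zero of $P(\cdot,\varepsilon)$.

Up to a countable set, our Cantor set is a countable union of bi-Lipschitz images of this limit set. So $d=HD(\varepsilon)$ satisfies $P(d,\varepsilon)=0$. Put $D=1-d$. We first recover the estimate of [FJW] in our setting.

**Lemma 3.** $D\asymp\eta$.

*Proof.* Applying (4.1) to the eigenfunction at $s=1$ gives $-P(1,\varepsilon)\asymp\eta$. Lemma 2(b) gives $0=P(d,\varepsilon)\ge P(1,\varepsilon)+cD$, so $D\lesssim\eta$. Convexity gives $0\le(1-2D)P(1,\varepsilon)+2DP(\frac12,\varepsilon)$. Since $P(\frac12,\varepsilon)$ is bounded, $D\gtrsim\eta$. *QED.*

Iterating the identity $\rho=\sum_j|g_j'|\,\rho\circ g_j$ along the branch $g_0$ gives $\mathcal L_1\rho=\rho$; the remainder after $n$ steps is $O(\lambda^{-n/\gamma})$ on $J$. By (4.1), the left eigenvector is $\int_M$. By Kac's formula, the leading eigenvalue of $\mathcal L_s$ has derivative $-\chi/\mu(M)$ at $s=1$. In particular $\chi>0$. Therefore, on each $C^\beta(J)$,
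$$(1-\mathcal L_s)^{-1}u=\frac{\rho\int_Mu}{\chi\,(s-1)}+S_su,\tag{4.2}$$
where $S_s$ is holomorphic near $s=1$.

### §4.2 A perturbation of rank one

For $n\in\mathbb Z$ and $0<\operatorname{Re}s<\gamma$, define on $J$
$$A_n^\varepsilon=\lambda^{-n}L'\,(\varepsilon+\lambda^{-n}L)^{-\sigma},\qquad R_s=c_s\sum_{n\in\mathbb Z}\bigl((A_n^\varepsilon)^s-(A_n^0)^s\bigr).$$
Put $w_s(v)=v^s(1+v)^{-\sigma s}-v^{s/\gamma}$ and $W_s(t)=\sum_{n\in\mathbb Z}w_s(\lambda^ne^t)$. The function $W_s$ is holomorphic for $|\operatorname{Im}t|<\pi$ and has period $\log\lambda$. We have
$$R_s=c_s\eta^s(L'/L)^s\,W_s(\log L-\log\varepsilon).\tag{4.3}$$

Let $\omega_k=2\pi k/\log\lambda$. The coefficient of $e^{i\omega_kt}$ in $W_s$ is
$$\widehat W_k(s)=\frac1{\log\lambda}\int_0^\infty w_s(v)v^{-i\omega_k-1}dv=\frac{\Gamma(s-i\omega_k)\,\Gamma(i\omega_k-s/\gamma)}{\Gamma(\sigma s)\log\lambda}.\tag{4.4}$$
This is Euler's beta integral, continued analytically by subtracting the leading term at infinity. Since $\log L$ maps $M$ onto one period, $\int_MR_1=-\gamma c_1\eta$. We put
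$$a=\gamma c_1\rho(0)/\chi .\tag{4.5}$$
Then $\delta=a\eta(1+O(\eta^\alpha))$ by (2.3).

**Lemma 4.** *Let $0<\theta<\min\{\alpha,(1+\alpha)/\gamma\}$, and define $E_s$ by*
$$\mathcal L_{s,\varepsilon}u=\mathcal L_su+u(0)R_s+E_su.$$
*There is $\beta>0$ such that $\|E_su\|_{C^\beta}+\|\partial_sE_su\|_{C^\beta}\lesssim\varepsilon^\theta\|u\|_{C^\alpha}$ for $|s-1|\le1/(2\log(1/\varepsilon))$.*

*Proof.* Let $\|u\|_{C^\alpha}=1$ and $|s-1|\le1/\log(1/\varepsilon)$. For all $n$,
$$|(A_n^\varepsilon)^s-(A_n^0)^s|\lesssim\lambda^{-n\operatorname{Re}s/\gamma}\min\{1,\varepsilon\lambda^n\}.$$
So the terms of $R_s$ with $n<0$ add up to $O(\varepsilon)$. The same is true of the terms with $n>N_1$ in all three series, if the constant $C_1$ in $N_1$ is large.

Let $0\le n\le N_1$, so that $\lambda^{-n\operatorname{Re}s/\gamma}\asymp\lambda^{-n/\gamma}$. By (2.5), the term $(j,n)$ of $\mathcal L_{s,\varepsilon}u$ is $(A_n^\varepsilon)^sU^\varepsilon$, where
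$$U^\varepsilon=(B_\varepsilon^su)(\psi^\varepsilon_{j,n})\,(V^\varepsilon)^s,\qquad V^\varepsilon=\frac{\lambda^n(y_n^\varepsilon)'}{L'}\left(\frac{\varepsilon+\lambda^{-n}L}{\varepsilon+y_n^\varepsilon}\right)^\sigma.$$
Lemma 1(b) and (c) give
$$|V^\varepsilon-V^0|\lesssim(n+1)\varepsilon^\alpha+\lambda^{-n\alpha}\min\{1,\varepsilon\lambda^n\}\lesssim N_1\varepsilon^\alpha.$$
Lemma 1(b) and (2.2) give $|\psi^\varepsilon_{j,n}-\psi_{j,n}|\lesssim\min\{\eta,\varepsilon\lambda^{n\sigma}\}$. Let $U_*=B_0(0\pm)^su(0)$, with the side determined by $j$. Then
$$|U^\varepsilon-U^0|\lesssim N_1\min\{\eta,\varepsilon\lambda^{n\sigma}\}^\alpha,\qquad|U^0-U_*|\lesssim\lambda^{-n\alpha/\gamma}.$$

The term $(j,n)$ of $E_su$ is
$$(A_n^\varepsilon)^s(U^\varepsilon-U^0)+\bigl((A_n^\varepsilon)^s-(A_n^0)^s\bigr)(U^0-U_*).$$
Our bounds for its two parts are geometric in $n$ on either side of $\varepsilon\lambda^n=1$, and they decrease beyond that point. So they are largest at $n=0$ or near that point. Hence
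$$\|E_su\|_\infty\lesssim N_1^2\,(\varepsilon^\alpha+\eta^{1+\alpha}).$$
Also $\|E_su\|_{C^\alpha}\lesssim1$ by Lemma 2(a) and (4.3). Interpolation with small $\beta$ and Cauchy's estimate in $s$ finish the proof. *QED.*

### §4.3 The expansion in Theorem B

We may assume $\theta>0$. Let $\varphi$ be the positive solution of $\mathcal L_{d,\varepsilon}\varphi=\varphi$ with $\varphi(0)=1$. It is bounded in $C^\alpha(J)$, and $(1-\mathcal L_d)\varphi=R_d+E_d\varphi$. By (4.2),
$$\varphi=-\frac{\rho}{\chi D}\int_M(R_d+E_d\varphi)+S_dR_d+S_dE_d\varphi.\tag{4.6}$$
The first term is a multiple of $\rho$. The second is $O(\eta)$ in $C^\alpha$, and the third is $O(\varepsilon^\theta)$. Hence $\varphi(x)=\rho(x)/\rho(0)+O(\eta|x|^\alpha+\varepsilon^\theta)$, and so
$$\int_{G_\varepsilon}\varphi=\frac{\mu(G_\varepsilon)}{\rho(0)}+O(\eta\varepsilon^\theta).$$

The integral of $E_d\varphi$ is divided by $D$ in (4.6), so we need it more accurately than Lemma 4 provides. We use the exact identity (4.1). Since $\mathcal L_{1,\varepsilon}\varphi-\varphi=O(D)$, replacing $M$ by $M_\varepsilon$ in the integral of this function costs $O(\eta\varepsilon)$. The bound on $\partial_sE_s$ now gives
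$$\begin{aligned}\int_ME_d\varphi&=\int_M(\mathcal L_{1,\varepsilon}\varphi-\varphi-R_1)+O(\eta\varepsilon^\theta)\\&=-\frac{\mu(G_\varepsilon)}{\rho(0)}-\int_MR_1+O(\eta\varepsilon^\theta).\end{aligned}$$

Insert this in (4.6) and evaluate at $0$. By (4.3), the $m$-th derivative of $R_s$ in $s$ is $O(\eta\log^m(1/\varepsilon))$ for $d\le s\le1$. Since $\theta<2/\gamma$, we obtain
$$1=\frac\delta D+Z+O(\varepsilon^\theta),\qquad Z=\frac{\rho(0)}\chi\int_M\partial_sR_s\big|_{s=1}+(S_1R_1)(0).\tag{4.7}$$

By (4.2), $Z$ is the constant Laurent coefficient at $s=1$ of $((1-\mathcal L_s)^{-1}R_s)(0)$. By (4.3), this function equals $\eta^sY(s,\log\varepsilon)$, where
$$Y(s,t)=c_s\Bigl((1-\mathcal L_s)^{-1}\bigl[(L'/L)^sW_s(\log L-t)\bigr]\Bigr)(0)=-\frac a{s-1}+Y_0(t)+O(s-1).$$
The function $Y_0$ is real-analytic, has period $\log\lambda$, and depends only on $f_0$. Define
$$Q(t)=\log a+Y_0(t)/a.$$
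Then
$$Z=a\eta\log\frac1\eta+\eta Y_0(\log\varepsilon)=\delta\log\frac1\delta+\delta\,Q(\log\varepsilon)+O(\varepsilon^\theta).$$
By (4.7), $D=\delta(1+Z+O(\varepsilon^\theta))$. This is the required expansion.

### §4.4 The periodic term is never constant

Put
$$Z_k(s)=\Bigl((1-\mathcal L_s)^{-1}\bigl[(L'/L)^sL^{i\omega_k}\bigr]\Bigr)(0),$$
so that
$$Y(s,t)=c_s\sum_k\widehat W_k(s)Z_k(s)e^{-i\omega_kt}.\tag{4.8}$$
For $k\neq0$ the function $Z_k$ is holomorphic at $1$, because $\int_ML'L^{i\omega_k-1}=0$. By (4.4), $\widehat W_k(1)\neq0$. Suppose that $Q$ is constant. Then $Z_k(1)=0$ for all $k\ne0$.

For a smooth function $F$ of period $\log\lambda$, put $u_s=(L'/L)^sF(\log L)$. Let $\mathcal Z(F)$ be the mean of $((1-\mathcal L_s)^{-1}u_s)(0)$ over a small fixed circle around $s=1$. Expanding $F$ in its Fourier series, we see that $\mathcal Z(F)$ is a fixed multiple of the mean of $F$.

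Choose $0\le F\le1$ equal to $1$ at $\log L(0)$, supported within $\xi$ of this point modulo the period, and with $|F'|\lesssim1/\xi$. Then $\mathcal Z(F)\to0$ as $\xi\to0$.

On the other hand, $((1-\mathcal L_s)^{-1}u)(0)$ depends only on $u|_M$. This follows from the Neumann series for $s>1$ and analytic continuation. So we may set $u_s=0$ outside $M$, and $u_s$ is then supported where $|x|\lesssim\xi$. Only branches with $\lambda^{-n/\gamma}\lesssim\xi$ contribute to $\mathcal L_su_s$, and for these $u_s\circ\psi_{j,n}$ is bounded in $C^\alpha$. Hence $\|\mathcal L_su_s\|_{C^\alpha}\to0$ uniformly on the circle. From
$$(1-\mathcal L_s)^{-1}u_s=u_s+(1-\mathcal L_s)^{-1}\mathcal L_su_s$$
we get $\mathcal Z(F)\to L'(0)/L(0)\ne0$. This contradiction completes the proof of Theorem B. *QED.*

### §4.5 The quadratic family

*Proof of Proposition 1.* In the coordinate $x=-\cos\pi u$, the mapping $q_0$ is the tent mapping of $[0,1]$ and $M=[\frac13,\frac23]$. We have
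$$\lambda=4,\quad L=\frac{\pi^2u^2}8,\quad\rho(0)=\frac1\pi,\quad\chi=\log2,\quad c_s=2^{1-3s/2},\quad a=\frac{\sqrt2}{\pi\log2}.$$
Also $\mu(G_\varepsilon)=\frac2\pi\arcsin\sqrt{\varepsilon/(2+\varepsilon)}$, which gives $\delta$.

Let $\psi$ run over all compositions of return branches, including the identity. The points $\psi(0)$ run once through the dyadic points $u=j/2^{m+1}$ of $M$, where $j$ is odd and $m$ is the number of letters of $\psi$. Every positive odd $j$ occurs for exactly one $m$. At such a point,
$$\frac{|(L\circ\psi)'(0)|}{L(\psi(0))}=\frac4{\pi j},\qquad L(\psi(0))^{i\omega_k}=\Bigl(\frac{\pi^2j^2}8\Bigr)^{i\omega_k}.$$
Summing the Neumann series for $s>1$ and continuing analytically, we find
$$Z_k(s)=(4/\pi)^s\,(\pi^2/8)^{i\omega_k}\,(1-2^{-s})\,\zeta(s-2i\omega_k).$$
Now (4.4) and (4.8) give the terms with $k\ne0$.

The term $k=0$ of $Y$ is $T(s)\zeta(s)$, where
$$T(s)=2^{1-3s/2}\Bigl(\frac4\pi\Bigr)^s(1-2^{-s})\,\frac{\Gamma(s)\Gamma(-s/2)}{\Gamma(s/2)\log4}.$$
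Here $T(1)=-a$ and $T'(1)/T(1)=\frac72\log2-\log\pi-1$. So the mean of $Q$ is
$$\log a-T'(1)/T(1)-\gamma_E=1-\gamma_E-\log(8\log2).$$
*QED.*

## §5 Analytic Families

We assume the hypothesis of Theorem C. Thus $\gamma\ge2$ is an integer.

### §5.1 A space of holomorphic functions

By §2.1, $g_j^\varepsilon(y)$ is an analytic function of $\varepsilon$ and $(1+\varepsilon-y)^{1/\gamma}$. The Koenigs coordinate $L_\varepsilon=\lim\lambda_\varepsilon^ny_n^\varepsilon$ is holomorphic in $(\varepsilon,x)$ near $\{0\}\times[-1,b]$. Put $\ell_n=\lambda_\varepsilon^{-n}L_\varepsilon$. Then $\varepsilon+y_n^\varepsilon=\varepsilon+\ell_n+O(\ell_n^2)$ is a holomorphic function of $(\varepsilon,\ell_n)$ which does not depend on $n$.

After multiplying $L_\varepsilon$ by an analytic factor $1+O(\varepsilon)$, we may assume that this function vanishes at $\ell_n=-\varepsilon$. It is then $\varepsilon+\ell_n$ times a nonvanishing function. Since $\gamma$ is an integer, for large $n$ we obtain
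$$\psi_{j,n}^\varepsilon=\Psi_j\bigl(\varepsilon,(\varepsilon+\ell_n)^{1/\gamma}\bigr),\tag{5.1}$$
where $\Psi_j(\varepsilon,v)$ is holomorphic near the origin, $\Psi_j(\varepsilon,0)=0$ and $\partial_v\Psi_j\ne0$. In particular the $\psi_{j,n}$ extend to a common complex neighborhood of $J$, with first and second derivatives $O(\lambda^{-n/\gamma})$.

Fix $\nu<\nu_1<1$ and put $\Omega(x)=\sum_{m\ge0}\nu_1^{-m}\sup|\psi'(x)|$, the supremum being over compositions of $m$ return branches of $f_0$. Then $\Omega\asymp1$ on $J$, and $|\psi_{j,n}'|\,\Omega\circ\psi_{j,n}\le\nu_1\Omega$. Let $U$ be the union of the discs with center $x\in J$ and radius $r_0/\Omega(x)$. For small $r_0$, Taylor's formula shows that all $\psi_{j,n}$ map $U$ into one compact subset of $U$.

So $\mathcal L_1$ is a compact operator on the space $\mathcal H$ of bounded holomorphic functions on $U$. It preserves $\int_M$, so $1$ is an eigenvalue. Restriction embeds $\mathcal H$ in $C^\alpha(J)$. Hence this eigenvalue is simple, with eigenfunction $\rho$.

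### §5.2 The proof of Theorem C

**Lemma 5.** *Let $t_0$ be a sufficiently negative real number. There are holomorphic families of operators on $\mathcal H$, $\mathcal A(s,\varepsilon)$ near $(1,0)$ and $\mathcal T(t,\eta,\varpi,X)$ near $(t_0,0,0,a)$, such that*
$$\mathcal L_{s,\varepsilon}=\mathcal A(1-\eta X,\eta^\gamma)+\eta\,\mathcal T(t,\eta,\varpi,X)\tag{5.2}$$
*whenever $\varepsilon=\eta^\gamma$ with $\eta>0$, $\varpi=\eta\log\eta$, $s=1-\eta X$, and $t=\log\varepsilon+N\log\lambda$ for an integer $N$. Moreover $\mathcal A(s,0)=\mathcal L_s$, and $\mathcal T(t,0,0,X)$ does not depend on $X$.*

*Proof.* The quantities
$$N\eta=\frac{t\eta-\gamma\varpi}{\log\lambda},\qquad\tau:=\varepsilon\lambda_\varepsilon^N=\exp\Bigl(t+N\eta\cdot\frac{\log(\lambda_\varepsilon/\lambda)}{\eta}\Bigr),\qquad\varepsilon^{(s+k)/\gamma}=\eta^{k+1}e^{-X\varpi}$$
extend holomorphically when $t,\eta,\varpi,X$ are regarded as independent variables. Below, "holomorphic" refers to these variables.

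For $u\in\mathcal H$ and $|v|\le r$, with $r$ small, expand
$$\sum_j(\pm\gamma^{-1}\partial_v\Psi_j)^s\,u(\Psi_j)=\sum_{k\ge0}a_k(u)v^k,$$
where the signs make the bases positive for real arguments. The functionals $a_k$ are holomorphic in $(s,\varepsilon)$ and have norm $O(r^{-k})$. Fix $n_0$ so large that $|\ell_{n_0}|^{1/\gamma}\le r/4$ on $U$. The finitely many branches with $n<n_0$ go into $\mathcal A$. By (5.1), the others contribute
$$(L_\varepsilon'/L_\varepsilon)^s\sum_ka_k(u)\sum_{n\ge n_0}\ell_n^s(\varepsilon+\ell_n)^{b_k},\qquad b_k=\frac k\gamma-\sigma s.$$
We split the inner sum at $N$.

*The terms $n>N$.* These add up to
$$\varepsilon^{(s+k)/\gamma}\sum_{i\ge1}v_i^s(1+v_i)^{b_k},\qquad v_i=\lambda_\varepsilon^{-i}L_\varepsilon/\tau.$$
This is $\eta^{k+1}$ times a holomorphic function bounded by $C^{k+1}$.

*The terms $n_0\le n\le N$.* We have $|\varepsilon/\ell_{N+1}|=|\tau\lambda_\varepsilon/L_\varepsilon|\le1/2$ if $t_0$ is sufficiently negative. The binomial series turns the sum into
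$$\sum_{m\ge0}\binom{b_k}m\varepsilon^m\sum_{n=n_0}^N\ell_n^z,\qquad z=\frac{s-1}\gamma+\frac{k+1-\gamma m}\gamma .$$
We shall use the bound $\sum_m|\binom{b_k}m|2^{-m}\le2^{|b_k|}\lesssim2^k$. There are two cases.

If $k+1\ne\gamma m$, the geometric sum is $(\ell_{n_0}^z-\ell_{N+1}^z)/(1-\lambda_\varepsilon^{-z})$, and its denominator is bounded away from zero. The terms containing
$$\varepsilon^m\ell_{n_0}^z=\ell_{n_0}^{(s+k)/\gamma}(\varepsilon/\ell_{n_0})^m$$
are summable over $k$ and $m$ by the choice of $n_0$. They go into $\mathcal A$. At $\varepsilon=0$ they give the full geometric series, so $\mathcal A(s,0)=\mathcal L_s$. The terms containing $\ell_{N+1}=\varepsilon L_\varepsilon/(\tau\lambda_\varepsilon)$, summed over $m$, again give $\eta^{k+1}$ times a holomorphic function bounded by $C^{k+1}$.

If $k+1=\gamma m$, then $k\ge1$ and $z=-\eta X/\gamma$. Put $N'=N+1-n_0$ and $\Theta(x)=(1-e^{-x})/x$. Then
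$$\varepsilon^m\sum_{n=n_0}^N\ell_n^z=\eta^k\,(N'\eta)\,\ell_{n_0}^z\,\frac{\Theta(N'z\log\lambda_\varepsilon)}{\Theta(z\log\lambda_\varepsilon)}.$$
This is $\eta^k$ times a bounded holomorphic function which vanishes at $\eta=\varpi=0$.

For small $\eta$, all contributions not placed in $\mathcal A$ are summable against the $a_k$ and are divisible by $\eta$. They define $\eta\mathcal T$. At $\eta=\varpi=0$ only $k=0$ contributes to $\mathcal T$, with $s=1$, $\tau=e^t$ and $e^{-X\varpi}=1$. So there $\mathcal T$ does not depend on $X$. *QED.*

*Proof of Theorem C.* The right side of (5.2) equals $\mathcal L_1$ when $\eta=0$. So its simple eigenvalue near $1$ has the form $1+\eta H(t,\eta,\varpi,X)$, with $H$ holomorphic. First-order perturbation theory and Lemma 5 give
$$\partial_XH(t,0,0,X)=\chi/\mu(M)\ne0.$$

For real parameters as in Lemma 5, the eigenfunction is close to $\rho$ and hence positive on $J$. The eigenvalue is therefore $e^{P(s,\varepsilon)}$, and Bowen's formula gives $H(t,\eta,\eta\log\eta,D/\eta)=0$. By Theorem B, $D/\eta\to a$. Taking $\varepsilon=e^{t_0}\lambda^{-N}$ and letting $N\to\infty$ shows that $H(t_0,0,0,a)=0$. The implicit function theorem gives a holomorphic function $\mathcal D_{t_0}$ near $(t_0,0,0)$ such that
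$$D=\eta\,\mathcal D_{t_0}(t,\eta,\eta\log\eta)$$
whenever $\varepsilon$ is small and $t=\log\varepsilon+N\log\lambda$ is close to $t_0$.

The functions $\eta^k(\eta\log\eta)^l$ form an asymptotic scale. So for fixed real $t$, the Taylor coefficients of $\mathcal D_{t_0}(t,\cdot,\cdot)$ are determined by the values of $D$ along the sequence $\varepsilon=e^t\lambda^{-N}$. They therefore depend only on $t$ modulo $\log\lambda$, and not on $t_0$. Hence the germs $\mathcal D_{t_0}$ fit together into one periodic function $\mathcal D$. By compactness of the circle, it is holomorphic on a domain of the stated form. *QED.*

## References

[B] V. Baladi, *Positive Transfer Operators and Decay of Correlations*, World Scientific, 2000.

[DFSU] T. Das, L. Fishman, D. Simmons and M. Urbański, Hausdorff dimensions of perturbations of a conformal iterated function system via thermodynamic formalism, arXiv:2007.10554.

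[DGM] N. Dobbs, J. Graczyk and N. Mihalache, Precise asymptotics at the tip of the Mandelbrot set, arXiv:2607.29326.

[FJW] A. Fan, Y. Jiang and J. Wu, Asymptotic Hausdorff dimensions of Cantor sets associated with an asymptotically non-hyperbolic family, *Ergodic Theory Dynam. Systems* 25 (2005).

[FP] A. Ferguson and M. Pollicott, Escape rates for Gibbs measures, *Ergodic Theory Dynam. Systems* 32 (2012).

[FGD] P. Flajolet, X. Gourdon and P. Dumas, Mellin transforms and asymptotics: harmonic sums, *Theoret. Comput. Sci.* 144 (1995).

[H] D. Hensley, Continued fraction Cantor sets, Hausdorff dimension, and functional analysis, *J. Number Theory* 40 (1992).

[Ja] L. Jaksztas, On the directional derivative of the Hausdorff dimension of quadratic polynomial Julia sets at $-2$, arXiv:2301.04519.

[J] Y. Jiang, Dynamics of certain smooth one-dimensional mappings IV: Asymptotic geometry of Cantor sets, arXiv:math/9201288. See also Asymptotic differentiable structure on Cantor set, *Comm. Math. Phys.* 155 (1993), 503–509.

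[KL] G. Keller and C. Liverani, Rare events, escape rates and quasistationarity: some exact formulae, *J. Stat. Phys.* 135 (2009).

[MU] R. D. Mauldin and M. Urbański, Dimensions and measures in infinite iterated function systems, *Proc. London Math. Soc.* 73 (1996).

[S] D. Sullivan, Differentiable structures on fractal-like sets, determined by intrinsic scaling functions on dual Cantor sets, *Proc. Sympos. Pure Math.* 48 (1988).
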